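\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Large values of $L$-functions at a given angle, by first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Hough's three theorems on the angle of large values of
$L$-functions. The first produces large negative truncations of
$L(\frac12,\chi_d)$. The second finds large values of $\zeta(\frac12+it)$ on
every ray from the origin, and the third finds large central values of Dirichlet
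$L$-functions of prime conductor in every narrow sector. The last two come from
a single first moment argument, in which the resonator is rotated at the primes.
In particular, no fourth moment is needed. The constants in the first and third
theorems improve, and the sector may shrink like a power of the conductor.
\end{abstract}

\maketitle

\section{Introduction}

Soundararajan's resonance method \cite{S} detects large values in a family of
$L$-functions by averaging against the square of a well-chosen Dirichlet
polynomial. For the Riemann zeta function it gives
\[
 \max_{T\le t\le 2T}\log\left|\zeta\left(\half+it\right)\right|\gtrsim\Psi(T),
 \qquad \Psi(T):=\sqrt{\frac{\log T}{\log\log T}}.
\]
On longer intervals, larger values are now known for the modulus \cite{BS} and
for the real part \cite{YZ}. Hough \cite{H} showed, in three families, that
values on Soundararajan's scale still occur when their angle is prescribed. We
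reprove all three of his theorems by simpler arguments. Theorems \ref{thm1},
\ref{thm2} and \ref{thm3} below contain, respectively, Theorems 1, 2 and 3
of \cite{H}.

The first theorem concerns the real character $\chi_d$ attached to a fundamental
discriminant $d$. Although $L(\frac12,\chi_d)$ is expected to be non-negative,
truncations of its Dirichlet series need not be.

\begin{theorem}\label{thm1}
Let $\phi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in
$[0,1]$. Fix $0<\delta<\frac29$ and put $\eta=\frac1{18}-\frac\delta4$. For all
large $D$ there is a fundamental discriminant $d\in(D,2D]$ with
\[
 \sum_n\frac{\chi_d(n)}{\sqrt n}\,\phi\left(\frac n{D^\delta}\right)
 <-\exp\left(\sqrt{\frac{\eta\log D}{\log\log D}}\right).
\]
\end{theorem}

In \cite{H} the constant is
$\eta=0.36845\min(\frac\delta2,\frac1{18}-\frac\delta4)$. We keep Hough's plan,
which is related to work of Granville and Soundararajan \cite{GS}: small primes
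make certain partial sums large, and signs chosen at large primes turn these
sums into a negative mean. The simplification is in the execution. We compute
with independent random variables, where the effect of the large primes is an
exact identity. The constant sign $-1$ replaces Hough's oscillating phase at the
small primes, and the triangle inequality replaces Gallagher's large sieve.

For $\zeta$, the functional equation determines the argument on the critical
line modulo $\pi$. Kalpokas, Korolev and Steuding \cite{KKS} used this to find
values of size $\exp(c\Psi(T))$ on prescribed lines through the origin. Hough's
second theorem selects the half-line.

\begin{theorem}\label{thm2}
For large $T$ and every $\theta\in\bR/\bZ$ there is $t\in[T,2T]$ with
\[
 \frac1{2\pi}\arg\zeta\left(\half+it\right)\equiv\theta \bmod \bZ,\qquad
 \log\left|\zeta\left(\half+it\right)\right|\gtrsim\Psi(T).
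\]
\end{theorem}

The proof in \cite{H} shows that the mean of $|\zeta|$ over generalized Gram
points exceeds the mean of $\zeta$ by a factor $(\log T)^{1/4}$. This requires an
auxiliary polynomial imitating $\zeta^{1/2}$, and estimates accurate to a
constant factor. We instead make the mean of $\zeta$ itself large in the desired
direction. When the $n$th coefficient of the resonator is multiplied by
$\bar z^{\Omega(n)}$ with $|z|=1$, the first moment becomes a polynomial in $z$
of small degree, with constant term $1$ and a large value at $z=1$. Such a
polynomial has a large component in every direction somewhere on the unit
circle.

The same argument applies to Dirichlet characters of prime conductor, where the
root number determines the argument of the central value modulo $\pi$.

\begin{theorem}\label{thm3}
Fix $0<\beta<\frac18$. For large primes $q$ and every $\theta\in\bR/\bZ$ there
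is an even non-principal character $\chi\bmod q$ with
\[
 \left\|\frac1{2\pi}\arg L\left(\half,\chi\right)-\theta\right\|\le q^{-\beta},
 \qquad
 \log\left|L\left(\half,\chi\right)\right|\gtrsim\sqrt{\tfrac14-2\beta}\;\Psi(q).
\]
\end{theorem}

Hough's third theorem has the constant $\sqrt{1/32}$ and an angular window wider
than $(\log q)^{-1/2}$, so it follows on taking $\beta=\frac1{10}$. His proof
combines a twisted fourth moment with power saving, the trace function estimates
of \cite{FKM}, and a minorant in two variables. We use none of these. Our only
algebro-geometric input is Deligne's bound for a single hyper-Kloosterman sum
\cite{D}, which is already the input for the equidistribution of the root
numbers \cite{K}. No result of \cite{H} is assumed anywhere below.

Several of our devices have precedents. The resonator, its truncation by
Rankin's trick, and its twist by $(-1)^{\Omega(n)}$ come from \cite{S}. A twist
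by a fixed cube root of unity at each prime appears in \cite{To}. Blomer,
Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite[Chapter 7]{BFKMMS}
weight a resonated first moment by a function of the root number, and so obtain
large twisted Hecke $L$-values with angle constrained modulo $\pi$. Such weights
are applied to non-vanishing in \cite{BV,E}. The observation made here is that a
freely rotated resonator settles the remaining sign.

\section*{Notation and conventions}

Limits are taken as $D$, $T$, $q$ or $N$ grows, and are uniform in $\theta$. We
write $A\gtrsim B$ for $A\ge(1+o(1))B$. Implied constants may depend on fixed
parameters and fixed smooth functions. The letter $p$ denotes a prime,
$\Omega(n)$ counts prime factors with multiplicity, $(a,b)$ is the greatest
common divisor, $e(u)=e^{2\pi iu}$, and $\|u\|$ is the distance from $u$ to
$\bZ$. For a measure $\mu$ we put $\mu[f]=\int f\,d\mu$.

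\section{The resonance method}\label{sec2}

Fix $U>1$, let $N$ be large, and let $\sP$ be the set of primes in
$(\log N,(\log N)^U]$. Following \cite{S}, let $r$ be the multiplicative
function supported on the square-free products of primes of $\sP$, with
\[
 r(p)=\frac{\sqrt{\log N\log\log N}}{\sqrt p\,\log p}\quad(p\in\sP),
 \qquad\text{and put}\qquad W=\sum_n r(n)^2=\prod_p\left(1+r(p)^2\right).
\]
Then $r(p)=o(1)$ uniformly. Mertens' theorem gives $\sum_{p\in\sP}1/p\ll1$ and
$\sum_{p\in\sP}1/(p\log p)\sim(1-1/U)/\log\log N$, whence
\begin{equation}\label{primesums}
 \sum_p\frac{r(p)}{\sqrt p}\sim\left(1-\frac1U\right)\Psi(N),\qquad
 \sum_p r(p)^2\log p\sim\left(1-\frac1U\right)\log N.
\end{equation}
One tail estimate serves for the whole paper.

\begin{lemma}[Truncation]\label{tail}
For large $N$,
\[
 \sum_{\max(a,b)>N}r(a)r(b)\frac{(a,b)}{\sqrt{ab}}\le We^{-\sqrt{\log N}}.
\]
\end{lemma}

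\begin{proof}
Let $\alpha=(\log\log N)^{-2}$, so that $p^\alpha-1\sim\alpha\log p$ on $\sP$.
Insert the factor $(a/N)^\alpha+(b/N)^\alpha\ge1$ and then sum over all $a,b$.
This gives the bound
\[
 \frac{2}{N^\alpha}\prod_p\left(1+r(p)^2p^\alpha+\frac{(1+p^\alpha)r(p)}{\sqrt p}\right)
 \le\frac{2W}{N^\alpha}\exp\Big(\sum_p r(p)^2(p^\alpha-1)+O(\Psi(N))\Big),
\]
which is $W\exp(-(1/U+o(1))\alpha\log N)$ by \eqref{primesums}.
\end{proof}

\subsection{Choosing the direction}
For $\zeta$ and for Dirichlet $L$-functions, a resonator with coefficients
$\rho(n)$, $n\le N$, leads to the quadratic form
\[
 Q(\rho)=\sum_{ka\le N}\frac{\rho(a)\overline{\rho(ka)}}{\sqrt k}.
\]

\begin{lemma}[Rotation]\label{rotation}
For every complex $\omega$ with $|\omega|=1$ there are complex numbers
$\rho(n)$, $n\le N$, such that, uniformly in $\omega$,
\[
 \sum_{n\le N}|\rho(n)|^2=1,\qquad
 \Re\big(\bar\omega Q(\rho)\big)\ge\exp\big((1+o(1))\Psi(N)\big).
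\]
\end{lemma}

\begin{proof}
For $|z|=1$ put
$\rho_z(n)=\bar z^{\Omega(n)}r(n)\big(\sum_{a\le N}r(a)^2\big)^{-1/2}$.
Grouping terms according to $j=\Omega(k)$, we have
\[
 Q(\rho_z)=1+\sum_{1\le j\le2\log N}c_jz^j,\qquad c_j\ge0.
\]
The terms of Lemma \ref{tail} with $a\mid b$, together with \eqref{primesums},
show that
\[
 Q(\rho_1)\ge\frac1W\prod_p\left(1+r(p)^2+\frac{r(p)}{\sqrt p}\right)-1
 =\exp\big((1-1/U+o(1))\Psi(N)\big).
\]
Hence some $c_j$ with $j\ge1$ satisfies a lower bound of the same form. The
function $1+\Re(\bar\omega z^j)$ is a probability density on the unit circle,
and the mean of $\Re(\bar\omega Q(\rho_z))$ against it is $\Re\omega+c_j/2$. So
$\Re(\bar\omega Q(\rho_z))\ge c_j/2-1$ for some $z$. As $U$ may be taken
arbitrarily large, the lemma follows.
\end{proof}

\subsection{Confining the angle}
The next lemma passes from a large component in a given direction to a large
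value in a narrow sector. In its applications, $f=\varepsilon\bar f$ is the
functional equation.

\begin{lemma}[Localization]\label{local}
Let $0<h\le\frac14$. Let $\mu$ be a positive measure, and let $f,\varepsilon$ be
bounded measurable functions with $|\varepsilon|=1$ and $f=\varepsilon\bar f$.
Suppose that
\begin{equation}\label{hyp}
 \mu[1]\le C,\qquad
 |\mu[\varepsilon^m]|+|\mu[\varepsilon^mf]|\le C(h+mh^2)\quad\text{for all }m\ge1.
\end{equation}
If $M=\Re\big(e(-\theta)\mu[f]\big)$ is sufficiently large in terms of $C$, then
there is a point at which
\[
 |f|\gg_C M,\qquad\left\|\frac1{2\pi}\arg f-\theta\right\|\le h.
\]
\end{lemma}

\begin{proof}
Replacing $(f,\varepsilon)$ by $(e(-\theta)f,e(-2\theta)\varepsilon)$, we may
suppose that $\theta=0$. Fix an even smooth function $\kappa\ge0$ of integral
$1$, supported in $[-1,1]$, and define $K\ge0$ on the unit circle by
\[
 K(e(u))=\frac1h\sum_{n\in\bZ}\kappa\left(\frac{u+n}h\right)
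 =\sum_{m\in\bZ}\hat\kappa(mh)e(mu),
 \qquad\hat\kappa(y)=\int\kappa(u)\cos(2\pi uy)\,du.
\]
We have $\hat\kappa(0)=1$ and $\hat\kappa(h)\ge0$, and rapid decay gives
$\sum_m|\hat\kappa(mh)|(h+|m|h^2)\ll1$. Since
$\varepsilon^{-m}=\overline{\varepsilon^m}$ and
$\varepsilon^{-m-1}f=\overline{\varepsilon^mf}$, the hypothesis controls
$\mu[\varepsilon^m]$ for all $m\ne0$, and $\mu[\varepsilon^mf]$ for all
$m\ne0,-1$. Also $\mu[\varepsilon^{-1}f]=\overline{\mu[f]}$. Therefore
\[
 \mu[K(\varepsilon)]\ll C,\qquad
 \mu[K(\varepsilon)\Re f]=(1+\hat\kappa(h))M+O(C)\ge M/2.
\]
It follows that at some point $K(\varepsilon)>0$ and $\Re f\gg_C M$. There
$f=|f|e(u)$ with $|u|<\frac14$, so $\varepsilon=e(2u)$, and $K(\varepsilon)>0$
forces $2|u|\le h$.
\end{proof}

\section{Negative truncations of $L(\frac12,\chi_d)$}

In this section we prove Theorem \ref{thm1}. Take
\[
 x=D^\delta,\qquad N=D^{5\eta},\qquad U=2,
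\]
and let $r$ be as in Section \ref{sec2}. For a real completely multiplicative
function $g$, put
\[
 P_y(g)=\sum_n\frac{g(n)}{\sqrt n}\phi\left(\frac ny\right),\qquad
 R(g)=\sum_{n\le N}(-1)^{\Omega(n)}r(n)g(n),
\]
and let $R_\infty(g)=\prod_p(1-r(p)g(p))$ be the untruncated resonator.

\subsection{Passage to a random model}
Let $\sF$ be the set of discriminants $8d'\in(D,2D]$ with $d'$ odd and
square-free. Let $X$ be a random completely multiplicative function with
independent values at the primes, where $X(2)=0$ and, for odd $p$, $X(p)$ is $0$
with probability $1/(p+1)$ and otherwise $\pm1$ with equal probability. Thus
$\E[X(n)]$ equals $\prod_{p\mid n}p/(p+1)$ when $n$ is an odd square, and
vanishes otherwise. A standard consequence of the P\'olya--Vinogradov inequality
(\cite[Lemma 3.1]{RS}, or \cite[(11a), (11b)]{S}) is that
\begin{equation}\label{orth}
 \frac1{|\sF|}\sum_{d\in\sF}\chi_d(n)=\E[X(n)]+O\big(D^{-1/2+o(1)}n^{1/4}\big),
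 \qquad n\le D.
\end{equation}
Inside an expectation, polynomials are evaluated at $X$. Define
\[
 \E_R[F]=\frac{\E[R_\infty^2F]}{\E[R_\infty^2]},\qquad\text{where}\qquad
 \E[R_\infty^2]=\prod_p\left(1+\frac{p}{p+1}r(p)^2\right)\sim W.
\]
The last relation holds because $\sum_p r(p)^2/p=o(1)$.

\begin{lemma}\label{transfer}
If $F(g)=\sum_{n\le x^3}c_ng(n)/\sqrt n$ with $c_n\ll1$, then
\[
 \frac1{|\sF|}\sum_{d\in\sF}R(\chi_d)^2F(\chi_d)=\E[R_\infty^2]\,\big(\E_R[F]+o(1)\big).
\]
\end{lemma}

\begin{proof}
We have $x^3N^2\le D$. By \eqref{orth} and the Cauchy--Schwarz inequality, the
left side differs from $\E[R^2F]$ by
\[
 \ll D^{-1/2+o(1)}x^{9/4}\Big(\sum_{a\le N}r(a)a^{1/4}\Big)^2
 \le D^{-1/2+o(1)}x^{9/4}N^{3/2}W=D^{-3\eta/2+o(1)}W.
\]
For square-free $a$ and $b$, the number $abn$ is a square only when
$n=abm^2/(a,b)^2$ for some $m$. Hence $\E[X(ab)F]\ll(a,b)(ab)^{-1/2}\log x$, and
Lemma \ref{tail} gives $\E[R^2F]=\E[R_\infty^2F]+o(W)$.
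\end{proof}

Since $R_\infty^2$ is a product over primes, the $X(p)$ remain independent under
$\E_R$, and their laws change only for $p\in\sP$. Put $S(y)=\E_R[P_y]$.

\begin{proposition}\label{propS}
We have $S(x)\ll\log x$, and
\[
 B:=\sum_{\sqrt x<p\le x}\frac{|S(x/p)|}{p+1}\ge\exp\left(\left(\half+o(1)\right)\Psi(N)\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Call $p$ large if $\sqrt x<p\le x$. For such $p$ choose $\sigma_p=\pm1$ with
$\sigma_pS(x/p)=|S(x/p)|$, and put
$Y(g)=\sum_{p\text{ large}}\sigma_pg(p)/\sqrt p$. An integer $n\le x$ has at most
one large prime factor, so
\[
 P_x(X)=P^\flat(X)+\sum_{p\text{ large}}\frac{X(p)}{\sqrt p}P_{x/p}(X),
\]
where $P^\flat$ and the $P_{x/p}$ involve only primes up to $\sqrt x$. Under
$\E_R$, the $X(p)$ with $p$ large are independent of these polynomials and of
one another, and are symmetric with variance $p/(p+1)$. Thus
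$\E_R[P^\flat]=S(x)$, and
\[
 v:=\E_R[(1-Y)^2]=1+\sum_{p\text{ large}}\frac1{p+1}\le2,\qquad
 \E_R[(1-Y)^2P_x]=vS(x)-2B.
\]
Lemma \ref{transfer} applies to both $(1-Y)^2$ and $(1-Y)^2P_x$, because an
integer up to $x^3$ has at most five large prime factors. So the average of
$P_x(\chi_d)$ over $\sF$, with the non-negative weights
$R(\chi_d)^2(1-Y(\chi_d))^2$, equals
\[
 \frac{vS(x)-2B+o(1)}{v+o(1)}\le-\frac B2,
\]
by Proposition \ref{propS}. Since $\half\Psi(N)\sim\sqrt{5\eta/4}\,\Psi(D)$, the
theorem follows.
\end{proof}

\subsection{The partial sums}
\begin{proof}[Proof of Proposition \ref{propS}]
Under $\E_R$, the variable $X(p)$ has mean $-\lambda_p$ and vanishes with
probability $\nu_p$, where
\[
 \lambda_p=\frac{2r(p)}{1+1/p+r(p)^2}=(2+o(1))r(p),\qquad\nu_2=1,\qquad
 \nu_p\le\frac1p\quad(p>2).
\]
If $n=km^2$ with $k$ square-free, then
$|\E_R[X(n)]|\le\prod_{p\mid k}\lambda_p$. This gives the crude bound
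\begin{equation}\label{crude}
 |S(y)|+y|S'(y)|\ll\log x\prod_p\left(1+\frac{\lambda_p}{\sqrt p}\right)
 =e^{O(\Psi(N))},\qquad y\le x.
\end{equation}
It also shows that the following series converges absolutely for $\Re s>0$:
\[
 \sum_n\frac{\E_R[X(n)]}{n^{1/2+s}}=\zeta(1+2s)H(s),\qquad
 H(s)=\prod_p\left(1-\frac{\lambda_p}{p^{1/2+s}}-\frac{\nu_p}{p^{1+2s}}\right).
\]
Let $\tilde\phi(s)=\int_0^\infty\phi(u)u^{s-1}du$. The function $s\tilde\phi(s)$
is entire, equals $1$ at $s=0$, and decays rapidly in vertical strips. As
$S(y)=0$ for $y\le1$,
\begin{equation}\label{mellin}
 \int_1^\infty S(y)\frac{dy}{y^{1+s}}=G(s):=\tilde\phi(s)\zeta(1+2s)H(s),
 \qquad\Re s>0.
\end{equation}
Put $\gamma=1/(2\log\log N)$, so that $\gamma\log p\le1$ on $\sP$. For
$\Re s\ge-\gamma$ the product $H$ is holomorphic, and
\begin{equation}\label{logH}
 \log|H(s)|=-\sum_{p\in\sP}\frac{\lambda_p}{\sqrt p}\,\Re p^{-s}+O(1)\ll\Psi(N).
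\end{equation}

When $|s|\le\gamma$ we have $\Re p^{-s}>0$ for all $p\in\sP$, so $H(s)\ll1$ and
$s^2G(s)\ll1$. Invert \eqref{mellin} and move the contour to $\Re s=-\gamma$. By
Cauchy's estimate the double pole at $0$ contributes $O(\log y+1/\gamma)$, and
the remaining integral is $\ll\gamma^{-2}y^{-\gamma}e^{O(\Psi(N))}$. Therefore
\begin{equation}\label{Ssmall}
 S(y)\ll\log y,\qquad y\ge\sqrt x,
\end{equation}
which includes the first assertion.

Now take
\[
 s_0=\frac1{\log x}+\frac{2\pi i}{3\log\log N}.
\]
For $p\in\sP$ the angle $\Im(s_0)\log p$ lies in $[\frac{2\pi}3,\frac{4\pi}3]$,
so $\Re p^{-s_0}\le-\frac12+o(1)$. Also $|G(s_0)|\ge|H(s_0)|$, since $s_0\to0$.
Using \eqref{primesums} and \eqref{logH} on the left, and \eqref{mellin} and
\eqref{Ssmall} on the right, we obtain
\[
 \exp\left(\left(\half+o(1)\right)\Psi(N)\right)\le|G(s_0)|
 \le\int_1^{\sqrt x}|S(y)|\frac{dy}y+O\big((\log x)^2\big).
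\]
Finally, the prime number theorem gives
$\sum_{p\le u}\frac{\log p}{p+1}=\log u+c_0+O(e^{-c\sqrt{\log u}})$ for some
constants $c_0$ and $c>0$. Since $\Psi(N)=o(\sqrt{\log x})$, partial summation
with \eqref{crude} yields
\[
 B\log x\ge\sum_{\sqrt x<p\le x}\frac{\log p}{p+1}|S(x/p)|
 =\int_1^{\sqrt x}|S(y)|\frac{dy}y+o(1),
\]
and the second assertion follows.
\end{proof}

\section{Large values of $\zeta(\frac12+it)$ on a ray}

Let $f(t)=\zeta(\frac12+it)$. The functional equation reads
$f=\varepsilon\bar f$ with $\varepsilon(t)=e^{-2i\vartheta(t)}$, where
$\vartheta$ is the Riemann--Siegel theta function. By Stirling's formula, for
$t\ge1$,
\begin{equation}\label{stirling}
 2\vartheta'(t)=\log\frac t{2\pi}+O(1/t),\qquad
 \vartheta^{(j)}(t)\ll_j t^{1-j}\quad(j\ge2).
\end{equation}
Fix $0<\xi<1$ and a smooth function $\Phi\ge0$ of integral $1$, supported in
$[\frac54,\frac74]$. Take $\rho$ from Lemma \ref{rotation} with $N=T^{1-\xi}$
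and $\omega=e(\theta)$, and define a measure on $[\frac54T,\frac74T]$ by
\[
 d\mu=\Big|\sum_{n\le N}\rho(n)n^{-it}\Big|^2\,\Phi\left(\frac tT\right)\frac{dt}T.
\]

\begin{proposition}\label{propzeta}
We have $\mu[1]\ll1$ and $\mu[f]=Q(\rho)+O(1)$. Uniformly for $m\ge1$,
\[
 |\mu[\varepsilon^m]|+|\mu[\varepsilon^mf]|\ll T^{-1/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{local} applies with $h=T^{-1/2}$. It gives
$t_0\in[\frac54T,\frac74T]$ with
\[
 \Re\big(\bar\omega f(t_0)\big)\ge\exp\big((1+o(1))\Psi(N)\big),\qquad
 \varepsilon(t_0)=\omega^2+O(h).
\]
As $\vartheta'\ge1$ on $[T,2T]$, there is $t=t_0+O(h)$ with
$\varepsilon(t)=\omega^2$, and then $\bar\omega f(t)$ is real. The convexity
bound and Cauchy's estimate give $f'\ll T^{1/2}$ on $[T,2T]$, so
$f(t)=f(t_0)+O(1)$. Hence $\bar\omega f(t)$ is positive, and
$\log|f(t)|\gtrsim\sqrt{1-\xi}\,\Psi(T)$. Since $\xi$ is arbitrary, this proves
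the theorem.
\end{proof}

\subsection{The twisted first moments}
\begin{proof}[Proof of Proposition \ref{propzeta}]
For integers $m\ge0$, $k\ge1$ and $1\le a,b\le N$, consider
\[
 I=\int\Phi(u)e^{-i\psi(u)}\,du,\qquad
 \psi(u)=2m\vartheta(Tu)+Tu\log\frac{ka}b.
\]
If $m=0$ and $ka=b$ then $I=1$. In every other case, repeated integration by
parts gives $I\ll T^{-3}$ uniformly. Indeed, if $m=0$ and $ka\ne b$, then $\psi$
is linear with $|\psi'|\ge T/(2N)=T^\xi/2$. If $m\ge1$, then \eqref{stirling}
shows that on the support of $\Phi$
\[
 \psi'(u)\ge mT\big(2\vartheta'(Tu)-\log N\big)\ge mT,\qquad
 \psi^{(j)}(u)\ll_j mT\quad(j\ge2).
\]

Expand the square in $\mu$ and use $(\sum|\rho(n)|)^2\le N$. The case $k=1$
gives $\mu[\varepsilon^m]=\one_{m=0}+O(T^{-2})$. By \cite[Theorem 4.11]{Ti},
\[
 f(t)=\sum_{k\le T}k^{-1/2-it}+O(T^{-1/2}),\qquad T\le t\le2T.
\]
The error here contributes $O(T^{-1/2}\mu[1])$ to $\mu[\varepsilon^mf]$. Summing
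over $k$, we obtain $\mu[\varepsilon^mf]=\one_{m=0}\,Q(\rho)+O(T^{-1/2})$ for
all $m\ge0$.
\end{proof}

\section{Large central values of Dirichlet $L$-functions in a sector}

Write $\E^+$ for $\frac2{q-1}$ times the sum over the even non-principal
characters modulo the prime $q$. For these characters $f(\chi)=L(\frac12,\chi)$
satisfies $f=\varepsilon\bar f$, where
$\varepsilon(\chi)=q^{-1/2}\sum_{a\bmod q}\chi(a)e(a/q)$. Put
\[
 h=q^{-\beta},\qquad N=h^2q^{1/4},
\]
take $\rho$ from Lemma \ref{rotation} with $\omega=e(\theta)$, and define
\[
 \mu[F]=\E^+\bigg[\Big|\sum_{n\le N}\rho(n)\chi(n)\Big|^2F(\chi)\bigg].
\]

\begin{proposition}\label{propL}
We have $\mu[1]\ll1$ and $\mu[f]=Q(\rho)+O(1)$. Uniformly for $m\ge1$,
\[
 |\mu[\varepsilon^m]|+|\mu[\varepsilon^mf]|\ll mNq^{-1/4}=mh^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
The proposition verifies \eqref{hyp}. By Lemma \ref{rotation}, we may apply
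Lemma \ref{local} with $\log M\gtrsim\Psi(N)\sim\sqrt{1/4-2\beta}\,\Psi(q)$.
\end{proof}

\subsection{The twisted first moments}
\begin{proof}[Proof of Proposition \ref{propL}]
For $m\ge1$ and $q\nmid n$, Deligne's bound \cite[\S7]{D} states that
\[
 \Kl_m(n):=\sum_{\substack{x_1,\dots,x_m\bmod q\\x_1\cdots x_m\equiv n}}
 e\left(\frac{x_1+\dots+x_m}q\right)
 \qquad\text{satisfies}\qquad|\Kl_m(n)|\le mq^{(m-1)/2}.
\]
For $q\nmid ab$, orthogonality of characters gives
\begin{align}
 \E^+[\chi(a)\bar\chi(b)]&=\one_{a\equiv\pm b\ (q)}-\frac2{q-1},\label{m0}\\
 \E^+[\varepsilon^m\chi(a)\bar\chi(b)]
 &=q^{-m/2}\left(\Kl_m(\bar ab)+\Kl_m(-\bar ab)-\frac{2(-1)^m}{q-1}\right)
 \ll\frac m{\sqrt q},\label{m1}
\end{align}
where $\bar a$ is the inverse of $a$ modulo $q$. Both averages vanish if
$q\mid ab$.

The approximate functional equation \cite[Theorem 5.3]{IK} is
$f=A+\varepsilon\bar A$, where
\[
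 A(\chi)=\sum_{k\ge1}\frac{\chi(k)}{\sqrt k}V\left(\frac k{\sqrt q}\right),\qquad
 V(y)=\frac1{\Gamma(1/4)}\int_{\pi y^2}^\infty e^{-u}u^{-3/4}\,du.
\]
Here $0\le V(y)\ll e^{-y}$ and $V(y)=1+O(y^{1/2})$. In particular, the
coefficients of $A$ are non-negative and have sum $O(q^{1/4})$. Expanding the
square in $\mu$, and using $(\sum|\rho(n)|)^2\le N$ and \eqref{m1}, we find that
\[
 |\mu[\varepsilon^m]|+|\mu[\varepsilon^mA]|+|\mu[\varepsilon^m\bar A]|
 \ll mNq^{-1/4},\qquad m\ge1.
\]
This proves the last assertion of the proposition, and shows that
$\mu[f]=\mu[A]+O(1)$.

By \eqref{m0} we have $\mu[1]=1+O(N/q)$ and
\[
 \mu[A]=\sum_{a,b\le N}\rho(a)\overline{\rho(b)}
 \sum_{\substack{k\ge1\\ka\equiv\pm b\ (q)}}\frac{V(k/\sqrt q)}{\sqrt k}+O(Nq^{-3/4}).
\]
Solutions of the congruence with $ka\ne b$ have $k\ge(q-N)/N\ge q^{3/4}/2$, and
so contribute $o(1)$ by the decay of $V$. Each pair $a,b$ has at most one
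solution with $ka=b$, and $V(k/\sqrt q)/\sqrt k=1/\sqrt k+O(q^{-1/4})$. Hence
$\mu[A]=Q(\rho)+O(1)$.
\end{proof}

\end{document}
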